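\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\hi}{\widehat{\iota}}
\newcommand{\map}{\dashrightarrow}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ev}{\operatorname{ev}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
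\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Generic Fano fibrations and the algebraic rank of foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a foliation with big anti-canonical class on a complex projective manifold $X$ has algebraic rank at least $\hi+\min\{\hi,c(X)\}$. Here $\hi$ is the generalised index of the foliation, and $c(X)$ is the least coindex of the general fiber of an almost proper Fano fibration on $X$. The bound is attained for all integral values of the two invariants, and we describe the case of equality when $c(X)<\hi$. This classifies del Pezzo foliations of rank at least three on manifolds of Picard number one, with no assumption on their singularities. We also settle the boundary case of the characterization of generic projective space bundles by slopes.
\end{abstract}

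\maketitle
\tableofcontents

\section{Introduction}

A projective manifold whose tangent bundle has a very positive subsheaf is expected to be built from Fano manifolds of large index. Araujo and Druel proved two theorems of this kind in \cite{AD19}, one on slopes and one on algebraic leaves. In both, the only Fano manifold that appears is the projective space. We strengthen the two theorems by bringing in the other Fano manifolds. Our main result is Theorem~\ref{thm:main}.

The first theorem of \cite{AD19} concerns slopes with respect to movable curve classes.

\begin{thm}[{\cite[Theorem 1.2]{AD19}}]
Let $\sL$ be an ample line bundle on a normal $\bQ$-factorial projective variety $X$. If $\mu_\alpha^{\max}(T_X\otimes\sL^*)>0$ for a movable class $\alpha$, then $X$ is a generic projective space bundle.
\end{thm}

The class $\alpha=[\sL^{\dim X-1}]$ had been treated by H\"oring \cite{Hor14}. On a manifold, we determine what happens when the slope is allowed to vanish.

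\begin{thm}\label{thm:slope}
Let $X$ be a complex projective manifold, and $\sL$ an ample line bundle on $X$. The following are equivalent.
\begin{enumerate}
\item There is a nonzero movable class $\alpha$ with $\mu_\alpha^{\max}(T_X\otimes\sL^*)\ge 0$.
\item $X$ is a generic projective space bundle or a generic quadric bundle, and $\sL$ restricts to $\sO(1)$ on the general fiber.
\end{enumerate}
\end{thm}

Thus pseudo-effectivity in \cite[Corollary 1.3]{AD19} becomes bigness once quadric bundles are excluded.

\begin{cor}\label{cor:big}
If $(X,\sL)$ does not satisfy condition \textup{(2)}, then every nonzero torsion-free quotient of $(\Omega^1_X\otimes\sL)^{\otimes m}$, $m\ge1$, has big determinant.
\end{cor}

We turn to algebraicity of leaves. Let $\sF\subsetneq T_X$ be a foliation on a projective manifold. Its \emph{algebraic part} $\sF^a$ is its largest algebraically integrable subfoliation, and its \emph{algebraic rank} $r^a(\sF)$ is the rank of $\sF^a$. When $-K_\sF$ is big, the \emph{generalised index} $\hi(\sF)$ is the largest real number $t$ such that $-K_\sF-tL$ is pseudo-effective for some ample divisor $L$ (see \cite[Lemma 4.1]{AD19}). For a Fano foliation it is at least the index $\iota(\sF)$, and the two agree when $\rho(X)=1$.

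\begin{thm}[{\cite[Theorem 1.5]{AD19}}]\label{thm:AD}
If $-K_\sF$ is big, then $r^a(\sF)\ge\hi(\sF)$. In case of equality, $X$ is a projective space and $\sF$ is the linear pull-back of a purely transcendental foliation with zero canonical class.
\end{thm}

When $r^a(\sF)\le\hi(\sF)+1$, the leaves of $\sF^a$ are known to be rationally connected \cite[Theorem 1.8]{AD19}. Liu \cite{Liu23} extended the inequality to $\bQ$-factorial varieties and proved its analogue for Seshadri constants. He also showed that every rational number in $(0,r^a]$ is the generalised index of a foliation of algebraic rank $r^a$ on a manifold. A better bound must therefore involve the geometry of $X$.

\begin{defn}
The \emph{coindex} of a Fano manifold $\Phi$ of index $i$ is $c(\Phi)=\dim\Phi+1-i$. A \emph{generic Fano fibration} on $X$ is an almost proper dominant map $X\map T$ whose general fiber $\Phi$ is a Fano manifold of positive dimension; $T$ may be a point. We let $c(X)$ be the minimum of $c(\Phi)$ over all generic Fano fibrations on $X$, and set $c(X)=\infty$ if there is none.
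\end{defn}

By \cite{KO73}, $c(X)=0$ means that $X$ is a generic projective space bundle, and $c(X)\le1$ means that it is a generic projective space bundle or quadric bundle. For a Fano manifold of Picard number one, $c(X)$ is the coindex.

\begin{thm}\label{thm:main}
Let $X$ be a complex projective manifold, and $\sF\subsetneq T_X$ a foliation with big anti-canonical class. Then
$$
r^a(\sF)\ \ge\ \hi(\sF)+\min\big\{\hi(\sF),\,c(X)\big\}.
$$
Suppose that equality holds and that $c(X)<\hi(\sF)$. Then there is a generic Fano fibration on $X$, whose general fiber $\Phi$ has Picard number one and coindex $c(X)$, such that $\sF^a$ is tangent to the fibers. Moreover, $\sF^a_{|\Phi}$ is induced by a dominant map $\Phi\map\bP^q$, $q\ge 1$, with connected fibers, given by sections of the ample generator of $\Pic(\Phi)$.
\end{thm}

The bound is attained for every pair of integers $\hi\ge1$ and $c\ge0$ (Example~\ref{ex:sharp}). In contrast with Theorem~\ref{thm:AD}, the base of the fibration can be arbitrary in the case of equality (Example~\ref{ex:quadric}). In Picard number one we obtain a necessary and sufficient condition.

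\begin{cor}\label{cor:rho1}
Let $X$ be a Fano manifold with $\Pic(X)=\mathbb{Z}\sL$, $\sL$ ample, and let $\sF\subsetneq T_X$ be a Fano foliation with $\iota(\sF)>c(X)$. Then $r^a(\sF)\ge\iota(\sF)+c(X)$. Equality holds if and only if $\sF$ is the pull-back of a purely transcendental foliation on $\bP^q$ with zero canonical class, under a dominant map $X\map\bP^q$ given by sections of $\sL$.
\end{cor}

In the range of \cite[Theorem 1.8]{AD19}, we can now identify the ambient manifold.

\begin{cor}\label{cor:near}
Let $X$ and $\sF$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item If $r^a(\sF)<\hi(\sF)+1$, then $X$ is a generic projective space bundle.
\item If $r^a(\sF)=\hi(\sF)+1\ge3$, then $X$ is a generic projective space bundle or a generic quadric bundle.
\item Suppose that $\rho(X)=1$, that $X\not\cong\bP^n$, and that $\sF$ is del Pezzo of rank $r\ge3$, that is, $\iota(\sF)=r-1$. Then $X$ is a quadric in $\bP^{n+1}$, and $\sF$ is induced by a linear projection to $\bP^{n-r}$.
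\end{enumerate}
\end{cor}

Statement (3) was proved in \cite[Theorem 1.3]{AD16} for foliations that are log canonical and locally free along a general leaf; the list of del Pezzo foliations on $\bP^n$ is recalled there. Figueredo \cite{Fig} classified del Pezzo foliations of rank at least three that are log canonical in the sense of McQuillan. Statements (2) and (3) fail in rank two, on Grassmannians.

The proof of Theorem~\ref{thm:main} has two ingredients. The first, in Section~\ref{sec:curves}, is a study of foliations whose degree on minimal rational curves exceeds half their rank. This threshold appears in the work of Hwang and Mok on stability of tangent bundles (see \cite{Hwa01}), where Zak's theorem on tangencies \cite{Zak93} is applied to the variety of lines through a point of an embedded manifold. Our polarization is only ample, so we deform pairs of incident curves instead. The second ingredient is a lower bound for log canonical thresholds on Fano manifolds of large index, Theorem~\ref{thm:lct}. It is needed when $\sF^a$ is itself a generic Fano fibration.

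\medskip
\noindent{\bf Notation and conventions.}
We work over $\mathbb{C}$, and use the terminology of \cite[Section 2]{AD19} for foliations and slopes. A generic projective space bundle (respectively, quadric bundle) is a generic Fano fibration whose general fiber is a projective space (respectively, a smooth quadric, possibly a conic). Given an ample divisor $L$, we write $\sL=\sO_X(L)$ and call a rational curve of $L$-degree one a \emph{line}. Pull-backs of $L$ are again denoted by $L$. For a dominant map $\pi\colon X\map Y$ to a projective variety, $A_\pi$ is the divisor on $X$ obtained by pulling back a general very ample divisor. It is effective, and nonzero if $\dim Y>0$.

\section{Foliations and rational curves}

\subsection{Positivity of canonical classes}
In this subsection $X$ is a projective manifold and $\sF$ is a foliation on $X$.

\begin{say}\label{say:CP}
If $\alpha$ is movable and $\mu^{\max}_\alpha(\sF)>0$, then the maximal destabilizing subsheaf of $\sF$ is an algebraically integrable foliation with rationally connected general leaf (\cite{CP19}, \cite[Corollary 2.20]{AD19}). In particular, a purely transcendental foliation has pseudo-effective canonical class.

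It follows that $K_\sF-K_{\sF^a}$ is pseudo-effective. Indeed, choose a normal birational model $Z\to X$ on which $\sF^a$ is induced by an equidimensional fibration $\pi\colon Z\to Y$ with $Y$ smooth, and let $\sG\subset T_Y$ be the transcendental part of $\sF$. By \cite[(2.1) and (2.2)]{AD19}, $K_\sF-K_{\sF^a}$ is the push-forward of the sum of $\pi^*K_\sG$ and an effective divisor.
\end{say}

\begin{say}[{Log leaves, \cite[2.11 and Lemma 2.12]{AD19}}]\label{say:leaf}
Suppose that $\sF$ is algebraically integrable. We denote by $F$ the normalization of the closure of a general leaf, and by $\widehat F$ a resolution of $F$. Then ${K_\sF}_{|F}\sim_\bQ K_F+\Delta_F$, where $\Delta_F$ is the restriction of an effective divisor on the family of leaves that is exceptional over $X$. If $\Delta_F=0$, then $\sF$ is induced by an almost proper map.
\end{say}

\begin{thm}[{\cite[Proposition 4.1]{Dru17}; see also \cite{CP19}}]\label{thm:semipos}
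Let $Z\to Y$ be a fibration of a projective manifold $Z$, with general fiber $F$ and induced foliation $\sG$. Let $\Delta$ be an effective $\bQ$-divisor on $Z$. If $(F,\Delta_{|F})$ is log canonical and $\kappa(F,K_F+\Delta_{|F})\ge0$, then $K_\sG+\Delta$ is pseudo-effective.
\end{thm}

One passes from equidimensional fibrations to arbitrary ones by flattening and pushing forward.

\begin{lemma}\label{lem:perturb}
Suppose that $\sF$ is induced by a map $\pi\colon X\map Y$ with connected fibers. Let $L$ be ample and $s>0$ rational. If $K_{\widehat F}+sL$ is pseudo-effective, then so is $K_\sF+sL-\varepsilon A_\pi$ for some $\varepsilon>0$.
\end{lemma}

\begin{proof}
Resolve $\pi$ on a manifold $Z$, and let $A$ be the pull-back to $Z$ of a very ample divisor on $Y$. Since $L$ is nef and big on $Z$, we have $sL-\varepsilon A\sim_\bQ\Delta$ with $(Z,\Delta)$ klt, for small rational $\varepsilon>0$. The non-vanishing theorem of \cite{BCHM} on the general fiber allows us to apply Theorem~\ref{thm:semipos}. Now push forward to $X$.
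\end{proof}

\subsection{Minimal families}
We refer to \cite{Kol96} for the theory of rational curves.

\begin{say}\label{say:minimal}
Let $X$ be a smooth quasi-projective variety of dimension $n$. A \emph{minimal family} is an irreducible open subset $H$ of the space of rational curves on $X$, consisting of free curves, whose universal family $\ev\colon U\to X$ is proper over a dense open subset. The morphism $\ev$ is smooth. If $X$ is projective, the free members of a covering family of least $L$-degree form a minimal family.

We write $\ell$ for a member of $H$ and $f\colon\bP^1\to X$ for a parametrization of it. We set $p=-K_X\cdot\ell-2$, and let $P_f\subset f^*T_X$ be the sum of the summands of positive degree. For general $x$, the fiber $H_x=\ev^{-1}(x)$ is smooth and projective of pure dimension $p$. Let $U_x\to H_x$ be the induced $\bP^1$-bundle, and $\Loc(x)$ the image of $\ev_x\colon U_x\to X$. By bend-and-break, $\ev_x$ is finite over $X\setminus\{x\}$. So $\Loc(x)$ has pure dimension $p+1$.

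A general member avoids any given subset of codimension two, and satisfies
\begin{equation}\label{eq:standard}
f^*T_X\cong\sO(2)\oplus\sO(1)^{\oplus p}\oplus\sO^{\oplus n-1-p},\qquad \sO(2)=T_{\bP^1}.
\end{equation}
If it is tangent to a foliation $\sF$, the Bott connection trivializes $f^*\sN_\sF$. We denote by $\sR_H$ the smallest foliation to which the general member of $H$ is tangent.
\end{say}

\begin{say}[{\cite[Proposition 2.7]{ADK08}}]\label{say:ADK}
Suppose that $X$ is projective, and that a nonzero subsheaf of $T_X$ is ample on the general member of a minimal family $H$. Then $X$ is a generic projective space bundle, and the general member of $H$ is a linear $\bP^1$ in a fiber.
\end{say}

\begin{lemma}\label{lem:quotient}
Let $X$ be projective, $L$ ample, and $H$ a minimal family of lines. Then $\sR_H$ is induced by a generic Fano fibration. All curves in its general fiber $\Phi$ are numerically proportional to $\ell$ in $X$. We have $-K_\Phi\sim(p+2)L_{|\Phi}$, and $\Phi$ has index $p+2$.
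\end{lemma}

\begin{proof}
The closure of $H$ is unsplit. Its rationally connected quotient is almost proper, and curves in a general fiber $\Phi$ are proportional to $\ell$, by \cite[IV.4.16 and IV.3.13.3]{Kol96}. This gives the statements on $\Phi$. The foliation $\sR_H$ is tangent to the fibers, and $\det\sN_{\sR_H}\cdot\ell=0$. Its restriction to $\Phi$ is therefore defined by a nonzero holomorphic form. On a Fano manifold such a form has degree zero, so ${\sR_H}_{|\Phi}=T_\Phi$.
\end{proof}

\section{Characterization of generic projective space and quadric bundles}

\begin{proof}[Proof of Theorem~\ref{thm:slope}]
If (2) holds, take for $\alpha$ the class of a moving curve in a general fiber and consider the relative tangent sheaf. This gives (1).

Suppose that (1) holds and (2) does not. Let $\sF$ be the maximal destabilizing subsheaf of $T_X$ with respect to $\alpha$, and $r$ its rank. As $L\cdot\alpha>0$, it is an algebraically integrable foliation with rationally connected leaves. Set $D=K_\sF+rL$, so that $D\cdot\alpha\le0$. We reach a contradiction by showing that $D$ is big.

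\medskip
\noindent\textbf{Step 1.} We have $D\cdot\ell>0$ for every covering family of lines.

Otherwise, for a general member, $f^*\sF$ is a subbundle of \eqref{eq:standard} of degree at least $r$. If it is ample, then (2) holds by \ref{say:ADK}. If not, it is $\sO(2)\oplus\sO(1)^{\oplus r-2}\oplus\sO$. Then $\sR_H\subset\sF$ and $p+2=r$. The fiber $\Phi$ of Lemma~\ref{lem:quotient} satisfies $-K_\Phi\sim rL$ and $\dim\Phi\le r$, so (2) holds by \cite{KO73}.

\medskip
It now suffices to find a map $\pi\colon X\map Y$ such that $D$ is big on the general fiber and $D-\varepsilon A_\pi$ is pseudo-effective for some $\varepsilon>0$. Indeed, $D+mA_\pi$ is then big for $m\gg0$, and $D$ is a convex combination of these two divisors. We use the notation of \ref{say:leaf}.

\medskip
\noindent\textbf{Step 2.} Suppose that $K_{\widehat F}+rL$ is pseudo-effective.

Let $\pi$ be the map inducing $\sF$. By Lemma~\ref{lem:perturb}, we only have to check that $D_{|F}\sim_\bQ K_F+rL+\Delta_F$ is big. This is clear if $K_{\widehat F}+rL$ is big, so assume that it is not. Then $h^0(K_{\widehat F}+jL)=0$ for $1\le j\le r-1$. Set $e=L^r\cdot F$. Kawamata--Viehweg vanishing and $\chi(\sO_{\widehat F})=1$ give
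$$
\chi(\widehat F,mL)=\frac{(m+1)\cdots(m+r-1)(em+r)}{r!}.
$$
Comparing with Riemann--Roch, we see that $(F,L)$ has sectional genus zero. By \cite{Hor10} it has $\Delta$-genus zero, so $L$ embeds $F$ as a variety of minimal degree $e$ \cite{Fuj90}.

If $r=1$, then $F$ is a conic, and $\Delta_F\ne0$ because (2) fails. So $D_{|F}$ is big. Let $r\ge2$. The Veronese surface does not occur, since $K_F+2L$ is big on it. If $F$ is $\bP^1\times\bP^1$ with $e=2$, or if $F$ has Picard number one and is covered by lines, then $D_{|F}$ is ample by Step 1. In the remaining case $F$ is a smooth scroll over $\bP^1$ with $e\ge3$, and $K_F+rL$ is the class of $e-2$ fibers. By Step 1, the effective divisor $\Delta_F$ is ample on the fibers. Hence $D_{|F}$ is big.

\medskip
\noindent\textbf{Step 3.} Suppose that $K_{\widehat F}+rL$ is not pseudo-effective.

Then $(F,\sL_{|F})\cong(\bP^r,\sO(1))$ by \cite[Lemma 2.5]{Hor14}, and $\delta=\deg\Delta_F>1$ by Step 1. Let $H$ be the minimal family containing the general lines of the leaves, and $\pi$ the fibration of Lemma~\ref{lem:quotient}. It contracts the general leaf, and $D$ is ample on its general fiber by Step 1.

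Take a resolution $Z$ of the family of leaves with general fiber $F$. Let $\Delta_Z$ be an effective divisor on $Z$, exceptional over $X$, that restricts to $\Delta_F$. For small $\varepsilon$, let $B$ be a general effective $\bQ$-divisor in the ample class $rL-\varepsilon A_\pi$. Since $\frac1\delta\Delta_F$ has degree one, the pair $(F,\frac1\delta\Delta_F+B_{|F})$ is log canonical, and its log canonical class is trivial. Apply Theorem~\ref{thm:semipos} to $\frac1\delta\Delta_Z+B$ and push forward to $X$. We find that $D-\varepsilon A_\pi$ is pseudo-effective.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:big}]
By Theorem~\ref{thm:slope}, $\mu^{\min}_\alpha(\Omega_X^1\otimes\sL)>0$ for every nonzero movable class $\alpha$. The same holds for tensor powers \cite[Theorem 4.2]{GKP16}. So the determinant of the quotient is positive on all such $\alpha$, and it is big by \cite{BDPP}.
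\end{proof}

\section{Foliations of large degree on minimal rational curves}\label{sec:curves}

\subsection{Deforming pairs of curves}
The next statement will also be applied to a frame bundle, so we do not assume $X$ to be complete.

\begin{prop}\label{prop:key}
Let $H$ be a minimal family on a smooth quasi-projective variety $X$. Let $\sF$ be an algebraically integrable foliation of rank $r$ with $k=\det\sF\cdot\ell>r/2$. Then, for a general member $f$ of $H$, the inclusion
$$
f^*\sR_H\subset f^*\sF+P_f
$$
holds at the general point of $\bP^1$.
\end{prop}

\begin{proof}
We may assume that the general member of $H$ is not tangent to $\sF$. Let $\pi\colon X\map Y$ be a dominant map to a projective manifold inducing $\sF$, and $Z\subset X\times Y$ the closure of its graph. For general $x$, let $Y(x)\subset Y$ be the closure of $\pi(\Loc(x))$.

\medskip
\noindent\textbf{Step 1.} Let $x$ be general. If $(z,y)\in Z$ and $z\in\Loc(x)$, then $y\in Y(x)$.

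The two evaluation maps $e_1,e_2\colon U\times_HU\to X$ are smooth. So the fiber product $(U\times_HU)\times_{e_2,X}Z$ is smooth over $Z$, and its part lying over the domain of $\pi$ is dense. Density persists on the general fiber of $e_1$, which is $U_x\times_XZ$. Therefore $U_x\times_XZ$ maps into $Y(x)$.

\medskip
\noindent\textbf{Step 2.} Consider pairs $(f_1,f_2)$ of parametrized members with $f_1(0)=f_2(0)$. Take a general pair in any component of this space, and set $x=f_j(0)$ and $x_j=f_j(\infty)$. We show that $\pi(x_2)\in Y(x_1)$.

Each $f_j$ is a general member, because evaluation is smooth. Let $G_j$ be the space of deformations $f$ of $f_j$ with $f(\infty)=x_j$ and $\pi\circ f=\pi\circ f_j$. By generic smoothness, $G_j$ is smooth at $f_j$, with tangent space $H^0(\bP^1,f_j^*\sF(-\infty))$. So $\dim G_j\ge k$. Evaluation at $0$ sends $G_1$ and $G_2$ to the fiber of $\pi$ through $x$, which is smooth of dimension $r$ at $x$. Hence $G_1\times_XG_2$ has dimension at least $2k-r>0$ at $(f_1,f_2)$.

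Choose a curve in $G_1\times_XG_2$ through this point, and let $\Gamma$ be its smooth projective model. We claim that the image of the second map moves along $\Gamma$. Only finitely many automorphisms of $\bP^1$ preserve the nonconstant map $\pi\circ f_j$. So if this image were constant, the second map would be constant. The first map would then pass through two fixed points, and would be constant as well by bend-and-break. This proves the claim.

Since $H_{x_2}$ is proper, we obtain a ruled surface $S\to\Gamma$ and a generically finite morphism $e\colon S\to X$. It has sections $\sigma_0$ and $\sigma_\infty$ with $e(\sigma_0)\subset\Loc(x_1)$ and $e(\sigma_\infty)=x_2$. In particular $\sigma_\infty^2<0$. The parametrizations define a rational function $u\colon S\map\bP^1$ such that $\pi\circ e=(\pi\circ f_2)\circ u$. As $\pi$ is defined at $x_2$ and $\pi\circ f_2$ is finite, $u$ is a morphism near $\sigma_\infty$. Its polar divisor thus has intersection number zero with $\sigma_\infty$. This divisor is the sum of $\sigma_\infty$ and some fibers, so it contains a fiber $S_\gamma$. Then $e(S_\gamma)\times\{\pi(x_2)\}\subset Z$, and $e(S_\gamma)$ meets $\Loc(x_1)$. Step 1 gives $\pi(x_2)\in Y(x_1)$.

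\medskip
\noindent\textbf{Step 3.} Let $f$ be general, $x=f(0)$ and $x_1=f(\infty)$. By Step 2, $Y(x)\subset Y(x_1)$, and equality holds by symmetry. So the rational map $x\mapsto[Y(x)]$ to the Chow variety of $Y$ contracts general members of $H$, and is therefore constant along $\sR_H$. Since $\pi(x')\in Y(x')$ for general $x'$, the leaf of $\sR_H$ through $x$ is mapped into $Y(x)=Y(x_1)$.

All components of $U_{x_1}$ have images of the same dimension in $Y$, because $U\times_HU$ is irreducible. By generic smoothness, $Y(x_1)$ is smooth at $\pi(x)$, and its tangent space is the image under $d\pi$ of
$$
\big\{s(0)\ \big|\ s\in H^0(\bP^1,f^*T_X(-\infty))\big\}=(P_f)_0 .
$$
Thus $d\pi(\sR_{H,x})\subset d\pi\big((P_f)_0\big)$, as required.
\end{proof}

\begin{cor}\label{cor:key}
In the setting of Lemma~\ref{lem:quotient}, let $\sG\subsetneq\sR_H$ be an algebraically integrable foliation of rank $r$ with $k=\det\sG\cdot\ell>r/2$. Then $r\ge k+c(\Phi)$.
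\end{cor}

\begin{proof}
For general $f$ we have $P_f\subset f^*\sR_H$, since $f^*\sN_{\sR_H}$ is trivial. The map $P_f\to f^*(\sR_H/\sG)$ is generically surjective by Proposition~\ref{prop:key}, so its target is ample. It is nonzero on $T_{\bP^1}$ by minimality of $\sR_H$, so the target has a summand of degree at least two. Hence $p+2-k\ge\dim\Phi-r+1$.
\end{proof}

\subsection{The case of equality}
We need a form of Zak's theorem on tangencies for hyperplanes that does not require the tangent map of $H_x$ to be an embedding.

\begin{lemma}\label{lem:Zak}
Let $H$ be a minimal family on an $n$-dimensional projective manifold $X$, let $x$ be general, and let $\xi\in T_x^*X$. Let $G(\xi)\subset H_x$ be the closed set of curves $f$ such that $\xi$ annihilates $P_f$ at the marked point. If $\dim G(\xi)\ge n-1-p$, then $\xi$ annihilates the tangent vectors at $x$ of all curves in $H_x$.
\end{lemma}

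\begin{proof}
For a free curve $f$, evaluation at any point identifies $H^0(\bP^1,f^*\Omega^1_X)$ with the annihilator of $P_f$ at that point. So $\xi$ extends uniquely along each curve of $G(\xi)$. For a family of such curves over a smooth curve, these extensions form a regular section on the ruled surface. Indeed, the leading term of a pole along a fiber would be a nonzero section of $f^*\Omega_X^1$ vanishing at the marked point.

Take $\ell_1$ in a component $G$ of $G(\xi)$ of maximal dimension. Let $z$ be a general point of $\ell_1$, let $\ell_2$ be any member of $H$ through $z$, and let $x_2$ be a general point of $\ell_2$. The fiber product of ${U_x}_{|G}$ and $U_{x_2}$ over $X$ is complete, and has dimension at least $\dim G+p+2-n\ge1$ at $(\ell_1,z,\ell_2)$. Let $\Gamma$ be the normalization of a complete curve through this point. The induced map $\gamma\colon\Gamma\to X$ is nonconstant by \ref{say:minimal}, and the extensions of $\xi$ give a section $\widetilde\xi$ of $\gamma^*\Omega^1_X$.

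The curves through $x_2$ form a ruled surface $S\to\Gamma$. It has a contracted section $\sigma_\infty$, and a section $\sigma_0$ inducing $\gamma$. Intersecting with an ample divisor on $X$, we see that $\sigma_0-\sigma_\infty$ is numerically a positive multiple of a fiber. Hence $\deg{T_{S/\Gamma}}_{|\sigma_0}=\sigma_0^2>0$, and the map ${T_{S/\Gamma}}_{|\sigma_0}\to\sO_\Gamma$ given by $\widetilde\xi$ is zero. So the extension of $\xi$ along $\ell_1$ annihilates the tangent vector of $\ell_2$ at $z$. Now let $z$ tend to $x$, and use the smoothness of $\ev$.
\end{proof}

\begin{prop}\label{prop:linear}
Let $X$ be an $n$-dimensional Fano manifold with $\Pic(X)=\mathbb{Z}\sL$, covered by lines. Let $\sF$ be an algebraically integrable foliation of rank $r$, codimension $q\ge1$ and index $k>r/2$, with $\det\sN_\sF\cong\sL^{\otimes q+1}$. Then $\sF$ is induced by a dominant map $X\map\bP^q$ with connected fibers, given by sections of $\sL$.
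\end{prop}

\begin{proof}
Let $H$ be a minimal family of lines. Then $p=k+q-1$, and $\sR_H=T_X$ by Lemma~\ref{lem:quotient}. Write $\sN=\sN_\sF$. By Proposition~\ref{prop:key}, $P_f\to f^*\sN$ is generically surjective for general $f$. On the space of parametrized members with $f(0)=x$, the differential of $f\mapsto f'(0)$ has image $(P_f)_0$. We deduce the following.
\begin{equation}\label{eq:dense}
\text{For general $x$, the tangent vectors of the curves in $H_x$ have dense image in $\sN_x$.}
\end{equation}

\medskip
\noindent\textbf{Step 1.} We construct a sheaf $\sV$, which will turn out to be trivial.

Let $0\to\sO_X\to\sA\to T_X\to0$ be the Atiyah algebra of $\sL$. The Bott connection on $\det\sN$ induces a flat $\sF$-connection on $\sL$, that is, a lift $\sF\subset\sA$ closed under the bracket. Set $\sE=(\sA/\sF)^{**}$ and $\sV=\sE\otimes\sL^*$. On the regular locus of $\sF$ we have an exact sequence
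$$
0\to\sO_X\to\sE\to\sN\to0 .
$$
The bracket gives a flat $\sF$-connection on $\sE$, for which the section $1$ is flat. So $\sV$ has rank $q+1$, trivial determinant, and a flat $\sF$-connection.

Let $y_1,\dots,y_q$ be independent rational first integrals of $\sF$. Near a general point, take a section $s$ of $\sL$ such that $s^{q+1}$ is dual to $dy_1\wedge\dots\wedge dy_q$. It is flat, and it splits $\sE$ as $\sO_X\oplus\sN$, with flat frame $1,\partial_{y_1},\dots,\partial_{y_q}$. Thus $\sV$ has a flat frame given by algebraic functions. It follows that the lift $\widetilde\sF$ of $\sF$ to the frame bundle $\widetilde X$ of $\sV$ is algebraically integrable. Here $\widetilde X$ lies over the open set where $\sV$ is locally free.

\medskip
\noindent\textbf{Step 2.} For general $x$, the sheaf $\sV$ is locally free along every curve of $H_x$, and trivial on it.

By \eqref{eq:dense} and Lemma~\ref{lem:Zak}, $\dim G(\xi)\le n-2-p=r-k-1$ for every nonzero $\xi\in\sN_x^*$. The curves in $H_x$ for which $P_f+f^*\sF$ is not all of $T_xX$ at the marked point therefore form a set of dimension at most
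$$
(q-1)+(r-k-1)\le q+k-3=p-2 .
$$
The reflexive sheaf $\sV$ is locally free in codimension two. So the curves meeting its singular set also have codimension at least two in $H_x$.

Let $f$ lie outside these two sets, and consider a map $f^*\sE\to\sO_{\bP^1}$. The Atiyah algebra of $\sO_{\bP^1}(1)$ is $\sO(1)^{\oplus2}$, and its image in $f^*\sA$ contains $\sO_{\bP^1}$. Hence the composite $f^*\sA\to\sO_{\bP^1}$ factors through $f^*T_X$. It kills $P_f$ and $f^*\sF$, so it is zero. Thus $f^*\sE$ is ample. Its rank and degree are both $q+1$, so $f^*\sV$ is trivial.

As $\ev_x^*\sV$ is also trivial along the contracted section, it is trivial away from a subset of codimension two in $U_x$. It is reflexive, being the restriction of the reflexive sheaf $e_2^*\sV$ to a general fiber of $e_1\colon U\times_HU\to X$. So it is trivial on $U_x$. In particular, the fibers of $\sV$ have dimension $q+1$ along $\Loc(x)$, and the claim follows.

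\medskip
\noindent\textbf{Step 3.} The sheaf $\sV$ has a global frame that is flat along $\sF$.

A trivialization of $f^*\sV$ is a lift $\widetilde f\colon\bP^1\to\widetilde X$, and $\widetilde f^*T_{\widetilde X}$ is an extension of $f^*T_X$ by a trivial bundle. By Step 2, these lifts form a minimal family $\widetilde H$ on $\widetilde X$.

Let $f$ be general. The summands of $f^*\sF$ have degree at most one, so its positive part $Q$ has rank at least $k$. It lies in $P_f\cap f^*\sF$, which has rank $p+1-q=k$. Therefore $Q=P_f\cap f^*\sF\cong\sO(1)^{\oplus k}$. The injection $P_f/Q\to f^*\sN$ is then an isomorphism, both sides having degree $q+1$. Hence
$$
f^*T_X=(f^*\sF\oplus P_f)/Q .
$$
Now $f^*\sF$ lifts to $\widetilde f^*\widetilde\sF$. Also $P_f$ lifts to $P_{\widetilde f}$, since $T_{\bP^1}$ lifts and $\operatorname{Ext}^1(\sO(1),\sO)=0$. The two lifts agree on $Q$, because $\operatorname{Hom}(Q,\sO)=0$. So $\widetilde f^*\widetilde\sF+P_{\widetilde f}$ maps isomorphically onto $f^*T_X$ along the whole of $\bP^1$.

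The foliation $\sR_{\widetilde H}$ is invariant under the structure group. Its image in $T_X$ is involutive and tangent to $H$, so it has rank $n$. By Proposition~\ref{prop:key} on $\widetilde X$, the foliation $\sR_{\widetilde H}$ agrees generically with $\widetilde f^*\widetilde\sF+P_{\widetilde f}$ along a general $\widetilde f$. It is therefore a flat rational connection on $\sV$ that extends the $\sF$-connection. The corresponding splitting of the Atiyah sequence of $\sV$ is regular on a general line. A general line meets every prime divisor of $X$, and does so at general points. So the connection has no pole in codimension one. The complement of a subset of codimension two in a Fano manifold is simply connected, and $\sV$ is reflexive. The claim follows.

\medskip
\noindent\textbf{Step 4.} We now have $\sE\cong\sL^{\oplus q+1}$. The components of the section $1$ are $\sF$-flat sections of $\sL$, so they define a map $\varphi\colon X\map\bP^q$ that is constant on leaves. They have no common zero on a general line $\ell$, so $\varphi$ maps $\ell$ isomorphically onto a line.

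The Euler sequence identifies $\varphi^*T_{\bP^q}$ with $\sN$ on the regular locus of $\sF$, and $d\varphi$ becomes an endomorphism of $\sN$. On $f^*\sN\cong\sO(2)\oplus\sO(1)^{\oplus q-1}$ it is nonzero on $T_{\bP^1}=\sO(2)$, and hence maps this summand onto itself. By \eqref{eq:dense}, $d\varphi$ has rank $q$. So $\varphi$ is dominant and induces $\sF$.

Finally, let $Y\to\bP^q$ be the finite part of the Stein factorization of $\varphi$. By \eqref{eq:dense}, a general line of $\bP^q$ is the image of a member of $H$, so it lifts to $Y$. Its preimage in $Y$ is irreducible by Bertini's theorem. Hence $Y=\bP^q$.
\end{proof}

\section{Singularities of divisors on Fano manifolds of large index}

\begin{thm}\label{thm:lct}
Let $X$ be an $n$-dimensional Fano manifold, and $L$ an ample divisor with $-K_X\equiv iL$. If $D\equiv c_0L$ is an effective $\bQ$-divisor with $c_0<\min\{1,\,i-n/2\}$, then $(X,D)$ is klt.
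\end{thm}

The idea is to run a minimal model program starting from a log canonical place of $D$, and to stop when it first meets the cone of lines through a general point. The fibers of that step are too large to meet the cone in a finite set. This last comparison is in the spirit of \cite{Wis90}. We need two lemmas.

\begin{lemma}\label{lem:subadj}
Let $\varphi\colon Z\to Z'$ be a morphism of normal projective varieties, with $Z$ $\bQ$-factorial, and let $\Delta$ be an effective $\bQ$-divisor on $Z$. Let $V\subsetneq Z$ be an irreducible component of a fiber, with normalization $V^\nu$, and suppose that $(Z,\Delta)$ is klt at the generic point of $V$. Then, for every ample $\bQ$-divisor $A$ on $V^\nu$, there is an effective $\Delta_V$ with
$$
K_{V^\nu}+\Delta_V\equiv(K_Z+\Delta)_{|V^\nu}+A .
$$
If $V$ meets $\lfloor\Delta\rfloor$, we may arrange that $(V^\nu,\Delta_V)$ is not klt.
\end{lemma}

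\begin{proof}
Let $G$ be the pull-back of the sum of many general very ample divisors through $\varphi(V)$, and $a$ its log canonical threshold for $(Z,\Delta)$ at the generic point of $V$. Then $a<1$, so $V$ is a log canonical center of $(Z,\Delta+aG)$. Also $G_{|V}\equiv0$.

By \cite[Theorem 1.1]{FH23}, the restriction of $K_Z+\Delta+aG$ to $V^\nu$ is the log canonical class of a generalized pair with effective boundary. The image of its non-klt locus is the intersection of $V$ with the union of the non-log canonical locus and the log canonical centers not containing $V$. On a high birational model of $V^\nu$, the sum of the nef part and $A$ is big. Replace it by an effective divisor and push forward.
\end{proof}

The second lemma is a variant of the bend-and-break arguments of \cite{MM86} and \cite{KM99}. Ampleness of the boundary forces a rational curve to break off at every fixed point.

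\begin{lemma}\label{lem:BB}
Let $Y$ be a normal projective $\bQ$-Gorenstein variety of dimension $k$. Let $B$ be a reduced ample $\bQ$-Cartier divisor with $-(K_Y+B)\equiv aB$, $a>0$. Then a general point of $Y$ lies on a rational curve $\Gamma$ with $aB\cdot\Gamma\le k$.
\end{lemma}

\begin{proof}
Let $C$ be a general complete intersection curve, of genus $g$. It lies in the smooth locus of $Y$. We find such a rational curve through every point of $C$. By the usual spreading out argument \cite[II.5]{Kol96}, it suffices to do so after reduction to positive characteristic.

Let $f\colon C\to Y$ be the inclusion composed with a Frobenius map of large degree $e$. Set $m=\lfloor eaB\cdot C/k\rfloor-g$, and choose distinct points $c_1,\dots,c_m$ outside $f^{-1}(B)$. Consider deformations $f'$ of $f$ with $f'(c_l)=f(c_l)$ for all $l$ and $f'^*B\ge f^*B$. The last condition is given by $eB\cdot C$ equations, and it forces $f'^*B=f^*B$. These deformations form a space of dimension at least $eaB\cdot C+k(1-g)-km>0$. So there is a nontrivial family $\psi\colon C\times T\map Y$ of them, with $T$ a smooth complete curve.

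By the rigidity lemma, $\psi$ is undefined at some point $(c_1,\tau)$. Suppose that $C\times\{\tau\}$ is not mapped into $B$. On a resolution of $\psi$, the pull-back of $B$ is then effective, exceptional and relatively nef over a neighborhood of $(c_1,\tau)$. It is therefore zero there. As $B$ is ample, $\psi$ is defined at $(c_1,\tau)$, a contradiction.

So $C\times\{\tau\}$ is mapped into $B$, and $\psi$ is undefined at every $(c_l,\tau)$. The exceptional curves over these points give rational curves through all the $f(c_l)$, of total $B$-degree at most $eB\cdot C$. One of them has degree at most $eB\cdot C/m$. This number tends to $k/a$ as $e$ grows, and $B$-degrees are discrete, so the degree is at most $k/a$ for large $e$. Since the $c_l$ were arbitrary, the conclusion holds at all but finitely many points of $C$, and hence at all of them by specialization.
\end{proof}

We will use the following consequence of the negativity lemma several times.

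\begin{say}\label{say:neg}
Let $Z\map Z'$ be a birational contraction of $\bQ$-factorial projective varieties, $M$ a nef $\bQ$-divisor on $Z$, and $M'$ its push-forward. On a common resolution, $M'-M$ is effective, and it is supported away from the locus where the map is an isomorphism. In particular $M'\cdot\Gamma'\ge M\cdot\Gamma$ for corresponding curves that meet this locus.
\end{say}

\begin{proof}[Proof of Theorem~\ref{thm:lct}]
Suppose not. After decreasing $c_0$, we may assume that $(X,D)$ is log canonical, with a log canonical place $E$. Let $a$ be the log discrepancy of $E$ with respect to $X$, so that $a=\operatorname{ord}_ED$.

\medskip
\noindent\textbf{Step 1.} By \cite[Corollaries 1.4.3 and 1.3.2]{BCHM}, there is a birational morphism $Z_0\to X$, with $Z_0$ $\bQ$-factorial and of Fano type, such that $E$ is a divisor on $Z_0$ and no other divisor is exceptional. We may run a $(-E)$-minimal model program with scaling of $L$,
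$$
Z_0\map Z_1\map\cdots\map Z_m .
$$
Let $\varphi_j$ be the extremal contraction of $Z_j$, and $L_j$, $E_j$ the transforms of $L$, $E$. Then $E_j$ is $\varphi_j$-ample, and $\varphi_m$ is a Mori fiber space. There are rational numbers $0<h_0\le\dots\le h_m=:\tau$ such that $L_j-h_jE_j$ is nef and $\varphi_j$-trivial.

The divisor $L_m-\tau E_m$ is semiample, and every step is $(L-\tau E)$-nonpositive. So there is an effective $\bQ$-divisor $G\sim_\bQ L-\tau E$ on $Z_0$. Let $G_j$ be its transform on $Z_j$, and $G_X\sim_\bQ L$ its image in $X$. The class $c_0L-aE$ is effective, so it is nonnegative on the general fiber of $\varphi_m$. Hence $c:=a/\tau\le c_0$. We have
\begin{equation}\label{eq:KZ}
-(K_{Z_j}+E_j)\equiv iL_j-c\tau E_j .
\end{equation}

Let $x\in X$ be general, and let $\Lambda$ be the union of all lines through $x$. These lines are free, so $\Lambda$ is empty or of pure dimension $i-1$. None of them lies in the support of $D$ or $G_X$. So $D$ has multiplicity at most $c_0<1$ at each point of $\Lambda$, and $G_X$ has multiplicity at most one. Consequently $\Lambda$ misses the center of $E$, and $(X,sG_X)$ is klt along $\Lambda$ for $0\le s<1$.

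\medskip
\noindent\textbf{Step 2.} On the general fiber of $\varphi_m$, the class \eqref{eq:KZ} equals $(i-c)L_m$. By Lemma~\ref{lem:BB}, there is a rational curve $\Gamma$ through the image of $x$, contracted by $\varphi_m$, with
$$
L_m\cdot\Gamma\le\frac{n}{i-c}<2 .
$$
By \ref{say:neg}, $\Gamma$ is the transform of a line in $\Lambda$.

Let $j$ be the first index such that the exceptional locus of $\varphi_j$ meets the transform of $\Lambda$. Then $X\map Z_j$ is an isomorphism near $\Lambda$, and $E_j\cap\Lambda=\emptyset$. Applying \ref{say:neg} to $L_j-h_jE_j$, which has degree one on our line, we get
$$
1\le(L_m-h_jE_m)\cdot\Gamma=(1-h_j/\tau)\,L_m\cdot\Gamma .
$$
Thus $h_j<\tau/2$. In particular $j<m$, and $\varphi_j$ is birational.

\medskip
\noindent\textbf{Step 3.} Let $V$ be a positive-dimensional component of a fiber of $\varphi_j$ that meets $\Lambda$, and set $k=\dim V$. The divisor $E_j$ is ample on $V$ and disjoint from $\Lambda$, so $V\cap\Lambda$ is finite. As $Z_j$ is smooth along $\Lambda$,
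$$
k\le n+1-i .
$$
Since $2(i-c)>n$, we can choose a rational number $s\in(c,1)$ with $i+s-2c>n+1-i$. Set $\Delta=E_j+sG_j$. The pair $(Z_j,\Delta)$ is klt along $\Lambda$, hence at the generic point of $V$. On $V$ the divisor $L_j\equiv h_jE_j$ is ample, and \eqref{eq:KZ} gives $-(K_{Z_j}+\Delta)\equiv\kappa L_j$, where
$$
\kappa=i-s+(s-c)\frac{\tau}{h_j}>i+s-2c>k .
$$
Since $V$ meets $E_j$, Lemma~\ref{lem:subadj} provides a non-klt pair $(V^\nu,\Delta_V)$ with $-(K_{V^\nu}+\Delta_V)\equiv\kappa'L_j$ and $\kappa'>k$.

Let $V'$ be the normalization of the transform of $V$ in $X$, and $\widehat V$ a common resolution of $V'$ and $V^\nu$. By \ref{say:neg}, $L_j\sim_\bQ L+N$ on $\widehat V$, with $N$ effective. The push-forward of $K_{\widehat V}+kL$ to $V^\nu$ therefore has negative degree with respect to $L_j$, so $K_{\widehat V}+kL$ is not pseudo-effective. By \cite[Lemma 2.5]{Hor14}, $(V',\sL)\cong(\bP^k,\sO(1))$.

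Let $\Theta_0$ be the average of many general hyperplanes through a general point $v\in\bP^k$, and let $\Theta\sim_\bQ kL_j$ be the push-forward of $k(\Theta_0+N)$ to $V^\nu$. The non-klt locus of $(V^\nu,\Delta_V+\Theta)$ has $v$ as an isolated point, and it also contains the non-klt locus of $(V^\nu,\Delta_V)$. But $-(K_{V^\nu}+\Delta_V+\Theta)$ is ample. This contradicts the Koll\'ar--Shokurov connectedness theorem.
\end{proof}

\section{The lower bound for the algebraic rank}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $t=\hi(\sF)$ and $r^a=r^a(\sF)$. If $c(X)=0$, the statement is Theorem~\ref{thm:AD}. If $r^a\ge2t$, there is nothing to prove. So assume that $c(X)>0$ and $r^a<2t$.

Choose an ample divisor $L$ such that $-K_\sF-tL$ is pseudo-effective. By \ref{say:CP}, $X$ is uniruled and
\begin{equation}\label{eq:psef}
-K_{\sF^a}-tL\quad\text{is pseudo-effective.}
\end{equation}
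Let $H$ be a minimal family and $f$ a general member. The bundle $f^*\sF^a$ is not ample, by \ref{say:ADK}, so its degree is at most $r^a$ by \eqref{eq:standard}. Thus $tL\cdot\ell\le r^a<2t$, and $H$ is a family of lines. Let $\pi\colon X\map T$ be the generic Fano fibration inducing $\sR=\sR_H$. Let $\Phi$ be its general fiber, of dimension $d$ and index $i=p+2$. We compare $\sR$ with $\sF^a$. Note that if $\sR\subset\sF^a$, then $t\le\deg f^*\sF^a=i$.

\medskip
\noindent\textbf{Case 1: $\sR\not\subset\sF^a$.}
The foliation $\sG=\sF^a\cap\sR\subsetneq\sR$ is algebraically integrable. Let $r$ be its rank and $k=\det\sG\cdot\ell$. The bundle $f^*(\sF^a/\sG)$ embeds in the trivial bundle $f^*\sN_\sR$. So $k\ge\deg f^*\sF^a\ge t>r/2$. By Corollary~\ref{cor:key},
$$
r^a\ge r\ge k+c(\Phi)\ge t+c(X).
$$
Suppose that $r^a=t+c(X)$. Then $\sF^a=\sG$, $k=t$ and $c(\Phi)=c(X)$. Moreover $i=k+q+1$, where $q=d-r\ge1$. Since $r\le2k-1$, we get $2i\ge d+q+3>d+2$. A Fano manifold with such an index has Picard number one \cite{Wis90}. Proposition~\ref{prop:linear}, applied to $\sF^a_{|\Phi}$, gives the description in the theorem.

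It remains to show that $r^a>t+c(X)$ in the other two cases.

\medskip
\noindent\textbf{Case 2: $\sR=\sF^a$.}
Here $\dim T>0$ and $r^a=d=i-1+c(\Phi)$. So it suffices to prove that $t<i-1$. Suppose otherwise. As $i\ge t>d/2$, the number $b=\min\{1,i-d/2\}$ is positive and $i-t\le b$.

For rational $t'<t$, the divisor $-K_\sR-t'L$ is big by \eqref{eq:psef}. Choose an effective $\bQ$-divisor $D$ in its class; then $D_{|\Phi}\equiv(i-t')L$. As $t'$ tends to $t$, we can find rational numbers $\theta<1$ tending to $1$ with $\theta(i-t')<b$. By Theorem~\ref{thm:lct}, $(\Phi,\theta D_{|\Phi})$ is klt. For $t'$ close to $t$, the divisor
$$
-(K_\sR+\theta D)\sim_\bQ\theta t'L-(1-\theta)K_\sR
$$
is ample. Let $B$ be a general effective $\bQ$-divisor in the ample class $-(K_\sR+\theta D)-\varepsilon A_\pi$, for small $\varepsilon>0$. Theorem~\ref{thm:semipos}, applied to $\theta D+B$ on a resolution of $\pi$, shows that $-\varepsilon A_\pi$ is pseudo-effective. This is absurd.

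\medskip
\noindent\textbf{Case 3: $\sR\subsetneq\sF^a$.}
Then $r^a\ge d+1=i+c(\Phi)\ge t+c(X)$. Suppose that equality holds, so that $r^a=d+1$ and $t=i$. Let $F$ be the normalized general leaf of $\sF^a$. It is fibered over a curve by the manifolds $\Phi$, and it is smooth along a general one. Choose the resolution $\widehat F$ to be an isomorphism there. Since $\sF^a\ne T_X$, Lemma~\ref{lem:perturb} and \eqref{eq:psef} show that $K_{\widehat F}+iL$ is not pseudo-effective.

Represent $iL$ by a klt boundary and run a $(K_{\widehat F}+iL)$-minimal model program ending with a Mori fiber space \cite{BCHM}. Let $Z\to Z'$ be the first contraction whose exceptional locus meets a fixed general $\Phi$, and let $L_Z$ be the transform of $L$. Near $\Phi$, the variety $Z$ is isomorphic to $F$. Let $V$ be a positive-dimensional component of a fiber that meets $\Phi$. The divisor $K_Z+iL_Z$ is anti-ample on $V$ and trivial on the Cartier divisor $\Phi$. So $V$ is a curve. Lemma~\ref{lem:subadj}, with $\Delta=0$, gives $K_Z\cdot V\ge-2$, and \ref{say:neg} gives $L_Z\cdot V\ge1$. Hence $(K_Z+iL_Z)\cdot V\ge i-2\ge0$, a contradiction.
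\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rho1}]
The inequality is part of Theorem~\ref{thm:main}. Suppose that equality holds. Then $\Phi=X$, and $\sF^a$ is induced by a map $\varphi\colon X\map\bP^q$ as in that theorem. So $\sF=\varphi^{-1}\sG$ with $\sG$ purely transcendental. By \ref{say:CP} and the inequality for $\sF^a$, we have $\iota(\sF^a)=\iota(\sF)$. Therefore $\det\sN_{\sF^a}\cong\sL^{\otimes q+1}$, and $\varphi$ is smooth in codimension one. It follows that $\varphi^*K_\sG\sim K_\sF-K_{\sF^a}\sim0$.

Conversely, let $\sF=\varphi^{-1}\sG$ be as in the statement. Then $r^a(\sF)=\dim X-q$. Pulling back the twisted form that defines $\sG$, we see that $\det\sN_\sF$ has degree at most $q+1$. This means that $r^a(\sF)\le\iota(\sF)+c(X)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:near}]
In (1), Theorem~\ref{thm:main} gives $c(X)=0$ unless $\hi(\sF)<1$. In that case $r^a(\sF)=1$, and $\sF^a$ has positive degree on minimal rational curves by \eqref{eq:psef}. So \ref{say:ADK} applies. In (2), Theorem~\ref{thm:main} gives $c(X)\le1$. In (3) we have $c(X)\ge1$ and $\iota(\sF)\ge2$, so $r^a(\sF)=r$ and $c(X)=1$. We conclude by \cite{KO73} and Corollary~\ref{cor:rho1}.
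\end{proof}

\begin{exmp}\label{ex:sharp}
Fix integers $\iota\ge1$ and $c\ge0$. If $\iota>c$, take a smooth hypersurface of degree $c+1$ and dimension $\iota+c+1$. It has Picard number one and coindex $c$. A general pencil of hyperplane sections induces a foliation of rank $\iota+c$ and index $\iota$.

If $\iota\le c$, take the Grassmannian of planes in $\mathbb{C}^{c+3}$, which has coindex $c$, and a subspace $W\subset\mathbb{C}^{c+3}$ of dimension $\iota$ (compare \cite[Section 4]{AD13}). Let $S$ be the tautological subbundle. The planes meeting $W$ form a subset of codimension $c+2-\iota\ge2$. So projection from $W$ induces the foliation $S^*\otimes W$, of rank $2\iota$ and index $\iota$.

In both cases the foliation is algebraically integrable, and equality holds in Theorem~\ref{thm:main}.
\end{exmp}

\begin{exmp}\label{ex:quadric}
Let $T$ be a projective manifold, $A$ an ample divisor on $T$, and $m\ge3$. Let $L$ be the tautological divisor on $\bP_T\big(\sO_T(mA)^{\oplus m+1}\oplus\sO_T(A)^{\oplus m+1}\big)$; it is ample. The summands give sections $x_0,\dots,x_m$ of $L-mA$ and $y_0,\dots,y_m$ of $L-A$. The equation $\sum x_jy_j=0$ defines a smooth quadric bundle $X\to T$, with $-K_{X/T}\sim2mL-m(m+1)A$.

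The $x_j$ define a map $X\map T\times\bP^m$, which is smooth away from a subset of codimension $m$. The induced foliation $\sF$ has rank $m$, and
$$
-K_\sF\sim-K_{X/T}-(m+1)(L-mA)\sim(m-1)L .
$$
So $\sF$ is a del Pezzo foliation. If $T$ is not uniruled, then $c(X)=1$ and equality holds in Theorem~\ref{thm:main}.
\end{exmp}

We have not classified the extremal foliations when $c(X)\ge\hi(\sF)$.

\begin{ques}
Which foliations satisfy $r^a(\sF)=2\,\hi(\sF)$? This includes the classification of del Pezzo foliations of rank two.
\end{ques}

\end{document}
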